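\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Et}{\mathcal E_{\mathrm{top}}}
\newcommand{\Me}{\mathcal M^{\mathrm{erg}}}
\newcommand{\ur}{\overline{\mathsf r}}
\newcommand{\lr}{\underline{\mathsf r}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}
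\DeclareMathOperator{\inte}{int}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp emergence of generic homeomorphisms]{Sharp growth rates for the emergence of generic homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the extreme growth rates of the topological emergence $\Et(f)(\e)$ of a $C^0$-generic homeomorphism of a compact manifold of dimension $n\ge2$. In the conservative setting we give a formula for $\limsup\e^n\log\Et(f)(\e)$ in terms of the preserved measure. In the non-conservative setting this limit is zero, yet every prescribed rate $o(\e^{-n})$ is exceeded, even by the metric emergence of the volume. In both settings the topological emergence is super-polynomial, but drops below any prescribed super-polynomial function at arbitrarily small scales. In particular, the lower metric order of the set of ergodic measures is generically zero.
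\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The emergence of a dynamical system counts the statistical behaviors that can be told apart at a given resolution $\e$. It was introduced by Berger \cite{Be17} and developed by Berger and Bochi \cite{BB}. On a compact manifold of dimension $n$ this number is at most $\exp(\e^{-n+o(1)})$, and much of the theory looks for systems which attain the exponent $n$ (see the survey \cite{Be26}). For homeomorphisms, the reference result is due to Carvalho, Rodrigues and Varandas \cite{CRV}. Refining the horseshoes of Yano \cite{Y}, they showed that this exponent is attained $C^0$-generically when $n\ge2$, with or without a preserved measure.

Their theorem leaves two questions. How large does the emergence really become, beyond the value of the exponent? And how small can it be between the scales at which it is large? In this paper we give sharp answers to both.

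\subsection{Topological emergence}
Throughout, $X$ is a compact connected smooth Riemannian manifold of dimension $n\ge 2$, possibly with boundary, with Riemannian distance $d$ and volume $\vol$. We fix $p\in[1,+\infty[$ and give the space $\M_1(X)$ of Borel probability measures the Wasserstein distance $W_p$. For $\cS\subset\M_1(X)$, let $H(\cS,\e)$ be the logarithm of the least number of closed balls of $\M_1(X)$ of radius $\e$ that cover $\cS$. The \emph{upper and lower metric orders} $\overline{\mathrm{mo}}(\cS)$ and $\underline{\mathrm{mo}}(\cS)$ are the upper and lower limits of $\log H(\cS,\e)/\log(1/\e)$. All limits in $\e$ are taken as $\e\to0^+$.

Let $\M_f$ and $\Me_f$ be the sets of invariant and of ergodic probability measures of a homeomorphism $f$ of $X$. The \emph{topological emergence map} of $f$ is given by
$$\log\Et(f)(\e)=H(\Me_f,\e).$$

\subsection{Metric emergence}
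Write $\Leb=\vol/\vol(X)$ and $\mathrm e^f_k(x)=\frac1k\sum_{i=0}^{k-1}\delta_{f^i(x)}$. The \emph{metric emergence map} $\mathcal E_{\Leb}(f)(\e)$ is the least $N$ for which some $\zeta_1,\dots,\zeta_N\in\M_1(X)$ satisfy
$$\limsup_{k\to+\infty}\int\min_i W_p(\mathrm e^f_k(x),\zeta_i)\,d\Leb(x)\le\e .$$

\subsection{Main results}
We first measure the size of the ambient space. The bounds $c\,\e^{-n}\le H(\M_1(X),\e)\le C\e^{-n}\log(1/\e)$ are found in \cite{BB,BGV}.

\begin{maintheorem}\label{t:space}
There is $\kappa\in\,]0,+\infty[$, depending only on $n$ and $p$, such that
$$\lim\e^nH(\M_1(X),\e)=\kappa\vol(X).$$
\end{maintheorem}

A finite measure is an \emph{$\mathbb{OU}$-measure} if it has no atoms, has full support and vanishes on the boundary. We fix an $\mathbb{OU}$-probability measure $\mu$ on $X$. The letter $\G$ stands either for the group $\Homeo(X)$ or for its subgroup $\Homeo_\mu(X)$ of maps preserving $\mu$, with the $C^0$ topology. \emph{Generic} means belonging to a suitable residual subset of $\G$. If the absolutely continuous part of $\nu\in\M_1(X)$ has density $\rho$ with respect to $\vol$, put
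$$\Phi(\nu)=\Big(\int_X\rho^{\frac n{n+p}}\,d\vol\Big)^{\frac{n+p}p}.$$
Up to a power, this is the functional in Zador's quantization theorem \cite{GrL}.

\begin{maintheorem}\label{t:exact}
For a generic $f\in\G$,
$$\limsup\e^n\log\Et(f)(\e)=\begin{cases}\kappa\,\Phi(\mu)&\text{if }\G=\Homeo_\mu(X),\\ 0&\text{if }\G=\Homeo(X).\end{cases}$$
\end{maintheorem}

By Jensen's inequality $\Phi(\mu)\le\vol(X)$, with equality only for $\mu=\Leb$. So, along a sequence of scales, the ergodic measures of a generic volume preserving homeomorphism have the same $\e$-entropy as the whole of $\M_1(X)$, leading constant included. At the other extreme, $\Phi(\mu)=0$ exactly when $\mu$ is singular. We do not compute the number $\kappa$.

The next result describes the whole range over which the emergence oscillates.

\begin{maintheorem}\label{t:range}
Let $\varphi\colon\,]0,1[\,\to\,]0,+\infty[$ be any function.
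\begin{enumerate}
\item[(a)] For $f$ in an open and dense subset of $\G$, one has $\lim\log\Et(f)(\e)/\log(1/\e)=+\infty$.
\item[(b)] If $\limsup\varphi(\e)/\log(1/\e)=+\infty$, a generic $f\in\G$ has $\liminf\log\Et(f)(\e)/\varphi(\e)=0$.
\item[(c)] If $\liminf\e^n\varphi(\e)=0$, a generic $f\in\G$ has $\limsup\log\Et(f)(\e)/\varphi(\e)=+\infty$.
\end{enumerate}
\end{maintheorem}

The hypothesis in (b) is necessary by (a), and the one in (c) is necessary by Theorem~\ref{t:space}. The proofs show that Theorems~\ref{t:exact} and~\ref{t:range} also hold with $\M_f$ in place of $\Me_f$. Taking $\varphi(\e)=\log^2(1/\e)$ in (b) and $\varphi(\e)=\e^{-n}/\log(1/\e)$ in (c), we get:

\begin{corollary}\label{c:orders}
For a generic $f\in\G$ one has $\underline{\mathrm{mo}}(\Me_f)=0$ and $\overline{\mathrm{mo}}(\Me_f)=n$.
\end{corollary}

The second equality is the theorem of \cite{CRV} mentioned above, which we do not use. The first one settles the lower order in $\Homeo(X)$, left undetermined there, and corrects the conservative statement. Indeed, Theorem~2 of the arXiv version of \cite{CRV} asserts that both orders are generically equal to $n$ in $\Homeo_\mu(X)$. Its proof provides many measures along a sequence of scales which may be very sparse, and this controls only the upper order.

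In the non-conservative setting, maximal emergence is also visible to the Lebesgue measure.

\begin{maintheorem}\label{t:metric}
For $\G=\Homeo(X)$, Theorem~\ref{t:exact} and items (b) and (c) of Theorem~\ref{t:range} remain true with $\mathcal E_{\Leb}$ in place of $\Et$. In particular, $\limsup\log\log\mathcal E_{\Leb}(f)(\e)/\log(1/\e)=n$ for a generic $f$.
\end{maintheorem}

The upper bounds in the last three theorems come from the following perturbation result. Its point is that $\Sigma$ is chosen before $\cN$.

\begin{maintheorem}\label{t:flat}
For every nonempty open set $\U\subset\G$ there is a compact set $\Sigma\subset\M_1(X)$ such that:
\begin{enumerate}
\item[(i)] $\Sigma$ lies in the convex hull of finitely many probability measures;
\item[(ii)] if $\G=\Homeo(X)$, each element of $\Sigma$ has finite support; if $\G=\Homeo_\mu(X)$, each is the sum of a measure with finite support and a measure bounded above by $\mu$;
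\item[(iii)] for every neighborhood $\cN$ of $\Sigma$, one has $\M_g\subset\cN$ for all $g$ in a nonempty open subset of $\U$.
\end{enumerate}
\end{maintheorem}

\section{Preliminaries}

\subsection{The Wasserstein distance}
Recall that $W_p(\nu,\zeta)^p$ is the least integral of $d^p$ with respect to a coupling of $\nu$ and $\zeta$, and that $W_p\ge W_1$ induces the weak$^*$ topology. The function $W_p^p$ is jointly convex, and $W_p(\nu,\zeta)^p\le(\diam X)^p\|\nu-\zeta\|$, where $\|\cdot\|$ is the total variation norm. Hence the convex hull of $q$ measures has $H=O(\log(1/\e))$, with a constant depending only on $q$, $p$ and $\diam X$.

Suppose that each element of $\cS$ is a convex combination $\sum_{i=1}^q w_i\nu_i$ with $\nu_i\in\cK_i$ and $\sum w_it_i^p\le s^p$, for given sets $\cK_i\subset\M_1(X)$ and positive numbers $t_i,s$. Replacing each $\nu_i$ by the center of a ball, and then rounding the weights, gives
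\begin{equation}\label{e:mix}
H(\cS,s\e+\e^2)\le\sum_{i=1}^qH(\cK_i,t_i\e)+O(\log(1/\e)).
\end{equation}
We write $\ur(\cS)$ and $\lr(\cS)$ for the upper and lower limits of $\e^nH(\cS,\e)$. All of this also applies to the Euclidean cube $Q=[0,1]^n$ in place of $X$.

\begin{lemma}\label{l:tv}
Given $A,\gamma>0$ there is $K$ such that, for every finite measure $\xi$ and every $\e>0$, the set $\{\nu\in\M_1(X):\|\nu-\xi\|\le A\e^p\}$ is covered by $K$ balls of radius $\gamma\e$.
\end{lemma}

\begin{proof}
Take a finite Borel partition $\mathcal R$ of mesh at most $r$. The vectors $(\nu(R))_{R\in\mathcal R}$ lie in an $\ell^1$-ball of radius $A\e^p$. It splits into a number, independent of $\e$, of classes of diameter at most $r^p\e^p$. Couple two measures of one class by leaving their common part in place and matching as much as possible of the rest inside the sets $R$. The cost is at most $(2A+(\diam X)^p)r^p\e^p$. Now take $r$ small.
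\end{proof}

\subsection{Semicontinuity}\label{s:usc}
If $f_k\to f$, any accumulation point of a sequence $\nu_k\in\M_{f_k}$ lies in $\M_f$. So $\{f:\M_f\subset\cN\}$ is open whenever $\cN$ is open. In particular, for a compact $K\subset X$, the condition ``$\nu(K)<\eta$ for all $\nu\in\M_f$'' is open in $f$. If it holds for $K$, then it holds for a neighborhood of $K$, by compactness of $\M_f$.

\subsection{Perturbations}
A homeomorphism is \emph{$\delta$-small} if it moves every point by less than $\delta$. We use four known theorems.

\begin{enumerate}
\item[(F1)] Two $\mathbb{OU}$-measures of equal mass on a compact connected manifold are carried one to the other by a homeomorphism fixing the boundary pointwise. Moreover, $\mu$ is ergodic for a generic element of $\Homeo_\mu(X)$. See \cite{OU,Fa}.
\item[(F2)] For each $\delta>0$ there is $\delta'>0$ such that any injection of a finite subset of $\inte X$ into $\inte X$, moving points by less than $\delta'$, extends to a $\delta$-small element of $\G$. See \cite{OU} and \cite[Lemma 2.1]{GL}.
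\item[(F3)] Let $K\subset U\subset\inte X$, with $K$ compact and $U$ open, and let $\delta>0$. Every sufficiently small homeomorphism of $X$ agrees on $K$ with a $\delta$-small homeomorphism supported in $U$. See \cite[Theorem 5.1]{EK}.
\item[(F4)] In a smooth manifold $Y$ without boundary, let $A$ be a compact subset of a locally flat topological submanifold, and $B$ a compact subset of a smooth submanifold. If the two dimensions add up to less than $\dim Y$, there is a compactly supported isotopy $h_t$ of $Y$, through arbitrarily small homeomorphisms, with $h_0=\mathrm{id}$ and $h_1(A)\cap B=\emptyset$.
\end{enumerate}
Statement (F4) is the case of topological transversality \cite{Q}, \cite[Section 9.5]{FQ} in which transverse means disjoint. To make the isotopy small, one applies the relative form of that theorem successively to $\dim Y+1$ families of small disjoint compact sets, which together cover a neighborhood of $A\cap B$. Since disjointness is an open condition, (F4) extends to finite unions of such sets $A$ and $B$.

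We also need two elementary facts.
\begin{enumerate}
\item[(F5)] In a connected open subset of $\inte X$, a compactly supported diffeomorphism can send finitely many disjoint smooth closed balls, or points, into any prescribed nonempty open subsets.
\item[(F6)] Let $S$ be the codimension one skeleton of a smooth triangulation of a compact manifold $Y$, and $\nu$ a finite measure with $\nu(\partial Y)=0$. There are arbitrarily small diffeomorphisms $c$, fixing $\partial Y$ pointwise, with $c_*\nu(S)=0$.
\end{enumerate}
For (F5), shrink the balls and move their centers. For (F6), apply Fubini's theorem to a smooth finite-dimensional family $c_t$ such that $t\mapsto c_t(y)$ is a submersion for every interior point $y$.

The next lemma is a pointwise version of the continuity in Fathi's parametrized form of (F1) \cite{Fa}.

\begin{lemma}\label{l:OU}
Let $\mu$ be an $\mathbb{OU}$-probability measure on a compact connected smooth $n$-manifold $Y$, and let $\delta>0$. Every $\mathbb{OU}$-probability measure $\nu$ sufficiently weak$^*$ close to $\mu$ equals $c_*\mu$ for a $\delta$-small homeomorphism $c$ fixing $\partial Y$ pointwise.
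\end{lemma}

\begin{proof}
By (F6), take a triangulation with mesh less than $\delta/(2n+4)$ and $\mu$-null $(n-1)$-skeleton. After moving $\nu$ by an arbitrarily small diffeomorphism, the skeleton is $\nu$-null too. For $\nu$ near $\mu$, the sum $\Delta=\sum_\sigma|\nu(\sigma)-\mu(\sigma)|$ over the $n$-simplices is less than $\min_\sigma\mu(\sigma)/(n+1)$.

We can pass from the masses $\mu(\sigma)$ to the masses $\nu(\sigma)$ by transfers of size at most $\Delta$ along the edges of a spanning tree of the dual graph. The tree has degrees at most $n+1$, so its edges split into $n+1$ matchings. Carry out the transfers one matching at a time, keeping the measure on each $\sigma$ proportional to $\mu|_\sigma$. All masses stay positive, so each stage is realized by (F1) on the balls $\sigma\cup\sigma'$ of the matching. Finally apply (F1) in each simplex to reach $\nu$. No point moves by more than $2n+3$ times the mesh.
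\end{proof}

\section{Proof of Theorem~\ref{t:space}}

We prove localized upper and lower bounds, which will also serve for Theorem~\ref{t:exact}. Put $\theta=n/(n+p)$ and, for vectors $m,v$ with nonnegative entries,
$$\Psi(m,v)=\Big(\sum_im_i^\theta v_i^{1-\theta}\Big)^{1/(1-\theta)}.$$
When the entries are positive, H\"older's inequality gives
\begin{equation}\label{e:holder}
\Psi(m,v)=\min\Big\{\sum_iv_it_i^{-n}\;:\;t_i>0,\ \sum_im_it_i^p=1\Big\},
\end{equation}
and the minimizer satisfies $v_it_i^{-n}=\Psi(m,v)\,m_it_i^p$ for all $i$.

\subsection{The cube}
As in the proof of Zador's theorem, the constant comes from self-similarity.

\begin{lemma}\label{l:cube}
The limit $\kappa=\lim\e^nH(\M_1(Q),\e)$ exists and is finite and positive.
\end{lemma}

\begin{proof}
Here $C$ denotes constants depending only on $n$ and $p$. Fix $\e<1$, cut $Q$ into $k^n$ equal cubes, and choose $J$ with $k\le2^J<2k$. Let $\mathcal D_j$ be the partition into half-open dyadic cubes of side $2^{-j}$. For probability measures $m,m'$ on the $k^n$ centers, matching mass in the smallest dyadic cubes first gives the standard bound (cf.\ \cite{WB})
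$$W_p(m,m')^p\le C\sum_{j=1}^J2^{-jp}\sum_{D\in\mathcal D_j}|m(D)-m'(D)|.$$
For $t\le1$, the probability vectors of $\mathbb R^N$ split into at most $(5/t)^N$ classes of $\ell^1$-diameter at most $t$. Use this at level $j$ with $t=\e^{2p}2^{-(p+1)(J-j)}$. The measures $m$ then split into at most $\exp(Ck^n\log(2/\e))$ classes of $W_p$-diameter at most $C\e^2/k$.

Write $\nu\in\M_1(Q)$ as $\sum m_i\nu_i$, with $\nu_i$ a probability measure on the $i$th cube. Approximate each $\nu_i$ within $\e/k$ by a center $\zeta_i$ of a rescaled optimal cover of $\M_1(Q)$, and replace $m$ by a representative $m'$ of its class. Points of two distinct cubes are at most $1+\sqrt n$ times as far apart as the centers of these cubes, so $W_p(\sum m_i\zeta_i,\sum m_i'\zeta_i)\le CW_p(m,m')$. Therefore
$$H\big(\M_1(Q),(\e+C\e^2)/k\big)\le k^n\big(H(\M_1(Q),\e)+C\log(2/\e)\big).$$
Letting $k\to+\infty$ and using the monotonicity of $H$, we obtain
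$$\ur(\M_1(Q))\le(\e+C\e^2)^n\big(H(\M_1(Q),\e)+C\log(2/\e)\big).$$
Thus $\ur(\M_1(Q))$ is finite, and letting $\e\to0$ shows that it is at most $\lr(\M_1(Q))$.

Finally, from $N$ points at mutual distances at least $\e$, with $N$ large, the proof of \cite[Theorem 1.6]{BB} produces $e^{cN}$ measures which are $4^{-1/p}\e$-separated, where $c>0$ is absolute. Hence $\kappa>0$.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{p:upper}
The following statements hold in $X$ and in $Q$.
\begin{enumerate}
\item[(i)] If $A$ is a nonempty compact subset, then $\ur(\M_1(A))\le\kappa\vol(A)$.
\item[(ii)] If $\Sigma$ is a compact set of probability measures on which $\kappa\Phi<c$, then $\Sigma$ has an open neighborhood $\cN$ with $\ur(\cN)<c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\lambda>1$. Using fine grids in almost isometric charts, cover $A$ by finitely many $\lambda$-Lipschitz images of Euclidean cubes of total volume at most $\vol(A)+\lambda-1$. Lemma~\ref{l:cube} and \eqref{e:mix}, with $t_i=s=1$, give $\ur(\M_1(A))\le\lambda^n\kappa(\vol(A)+\lambda-1)$. Let $\lambda\to1$.

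(ii) The value of $\ur$ on a finite union is the largest of its values on the pieces, so we may assume $\Sigma=\{\nu\}$. There is a finite Borel partition $(A_i)$ with $\kappa\Psi\big((\nu(A_i)),(\vol(A_i))\big)<c$. Indeed, take as one piece a set of zero volume carrying the singular part of $\nu$. Cut the rest into the set $\{\rho>R\}$, which contributes at most $R^{\theta-1}$ to the sum defining $\Psi$, and sets on which the density $\rho$ is almost constant.

By regularity we may assume that the frontiers of the $A_i$ are null for $\nu+\vol$. Choose $m_i>\nu(\overline{A_i})$ and $v_i>\vol(\overline{A_i})$ with $\kappa\Psi(m,v)<c$. The set $\cN=\{\nu':\nu'(\overline{A_i})<m_i\text{ for all }i\}$ is an open neighborhood of $\nu$. Applying (i) and \eqref{e:mix} with the minimizer of \eqref{e:holder}, we get $\ur(\cN)\le\kappa\Psi(m,v)$.
\end{proof}

\subsection{Lower bounds}
To add up the contributions of different regions we need sets of measures which are well spread at several radii at once. Let
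$$\ell(t)=\kappa\Big(1+\frac np(1-t^p)\Big).$$
This is an affine function of $t^p$, tangent to $\kappa t^{-n}$ at $t=1$.

\begin{lemma}\label{l:spread}
Let $\cT\subset\,]0,+\infty[$ be finite and let $\gamma>0$. For every small $\e$ there is a nonempty finite set $F\subset\M_1(Q)$ such that, for each $t\in\cT$, every ball of radius $t\e$ contains at most the fraction $\beta_t=\exp(-(\ell(t)-\gamma)\e^{-n})$ of $F$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $\e\to0$. Take an $\e^2$-dense set $F_0\subset\M_1(Q)$ with $\log\#F_0=O(\e^{-2n})$. We can exhaust $F_0$ greedily, removing at each step a ball of some radius $t\e$ that contains more than the fraction $\beta_t$ of what is left. The radius $t\e$ is used only if $\beta_t<1$, and at most $1+\beta_t^{-1}\log\#F_0$ times. So $\M_1(Q)=\bigcup_{t\in\cT}\cK_t$, where each nonempty $\cK_t$ satisfies
\begin{equation}\label{e:cheap}
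H(\cK_t,(t+\e)\e)\le(\ell(t)-\gamma+o(1))\e^{-n}.
\end{equation}

We use these covers on a small subcube to contradict Lemma~\ref{l:cube}. For small $\alpha>0$ define $s_t>0$ by $\alpha t^p+(1-\alpha)s_t^p=1$. Then $\kappa s_t^{-n}=\ell(s_t)+O(\alpha^2)$ and $\alpha\ell(t)+(1-\alpha)\ell(s_t)=\kappa$. Hence we can fix $\alpha$ such that
$$\alpha(\ell(t)-\gamma)+(1-\alpha)\kappa s_t^{-n}\le\kappa-\alpha\gamma/2\qquad\text{for all }t\in\cT.$$
Let $Q'=[0,\alpha^{1/n}]^n$, $\e'=\alpha^{1/n}\e$ and $\cS_\tau=\{\nu\in\M_1(Q):|\nu(Q')-\alpha|<\tau\}$. For each $t$, apply \eqref{e:mix} to the rescaled copy of $\cK_t$ on $Q'$, at radius $(t+\e)\e'$, and to $\M_1(\overline{Q\setminus Q'})$, at radius $s_t\e'$. By \eqref{e:cheap} and Proposition~\ref{p:upper}(i),
$$H\big(\cS_\tau,(1+C\tau)\e'\big)\le(\kappa-\alpha\gamma/2+o(1))(\e')^{-n},$$
with $C$ independent of $\tau$. Fix $\tau>0$ with $(1+C\tau)^n(\kappa-\alpha\gamma/2)<\kappa$, so that $\lr(\cS_\tau)<\kappa$.

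The closure of $\M_1(Q)\setminus\cS_\tau$ does not contain the Lebesgue measure, so $\Phi<1$ on it. By Proposition~\ref{p:upper}(ii), $\ur(\M_1(Q)\setminus\cS_\tau)<\kappa$. Together these give $\lr(\M_1(Q))<\kappa$, a contradiction.
\end{proof}

Given disjoint nonempty open sets $C_1,\dots,C_q\subset\inte X$ and a probability vector $m$ with positive entries, let
$$\cS(C,m)=\{\nu\in\M_1(X):\nu(C_i)=m_i\text{ for all }i\}.$$

\begin{proposition}\label{p:lower}
One has $\lr(\cS(C,m))\ge\kappa\,\Psi\big(m,(\vol(C_i))_i\big)$.
\end{proposition}

\begin{proof}
Fix $\lambda>1$ and a small $\gamma>0$. Let $Q^0$ be a small cube centered at the origin in the normal coordinates at an interior point, with circumradius $r$. The chart $\exp(Q^0)\to Q^0$ extends to a $\lambda$-Lipschitz map $X\to Q^0$. To see this, send $y$ to $(2r-|y|)y/|y|$ if $r\le|y|\le2r$, send all farther points to $0$, and then project onto $Q^0$.

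By Vitali's theorem, each $C_i$ contains finitely many disjoint such cubes of total Euclidean volume at least $\vol(C_i)/\lambda$. List all of them as $Q_1,\dots,Q_s$, with Euclidean volumes $v_l$ and $\lambda$-Lipschitz maps $R_l\colon X\to Q_l^0$. Share $m_i$ among the cubes of $C_i$ in proportion to the $v_l$. The resulting weights $w_l$ satisfy
$$\Psi_0:=\Psi(w,v)\ge\lambda^{-1}\Psi\big(m,(\vol(C_i))_i\big).$$
Let $(a_l)$ be the minimizer in \eqref{e:holder} for $(w,v)$, and put $\omega_l=w_la_l^p$. Then $\sum\omega_l=1$ and $v_la_l^{-n}=\omega_l\Psi_0$.

Let $\cT$ consist of the positive multiples of $\gamma$ not exceeding $2\gamma+\max_l\omega_l^{-1/p}$. For small $\e$, Lemma~\ref{l:spread}, rescaled, gives finite sets $F_l\subset\M_1(Q_l)$ with the following property. For $t\in\cT$, a ball of $\M_1(Q_l^0)$ of radius $ta_l\e$ contains at most the fraction
\begin{equation}\label{e:frac}
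\exp\big(-(\ell(t)-\gamma)\,\omega_l\Psi_0\,\e^{-n}\big)
\end{equation}
of $(R_l)_*F_l$. Each tuple $(\nu_l)\in\prod F_l$ defines a measure $\nu=\sum w_l\nu_l\in\cS(C,m)$. We fix $\zeta\in\M_1(X)$ and bound the fraction of tuples with $W_p(\nu,\zeta)\le\e/\lambda$.

For such a tuple, an optimal coupling splits $\zeta$ as $\sum w_l\zeta_l$, with $\sum w_lW_p(\nu_l,\zeta_l)^p\le(\e/\lambda)^p$. Choose $r_0>0$ so that the $r_0$-neighborhoods $G_l$ of the $Q_l$ are disjoint. Then
$$\|w_l\zeta_l-\zeta|_{G_l}\|\le\sum_jw_j\zeta_j(X\setminus G_j)\le(\e/r_0)^p.$$
By Lemma~\ref{l:tv}, $\zeta_l$ is within $\gamma a_l\e/\lambda$ of a measure $\xi_l$ taken from a list of $K$ measures. The list depends on $\zeta$ and $l$ but not on the tuple, and $K$ is independent of $\e$ and $\zeta$.

Put $u_l=\lambda W_p(\nu_l,\zeta_l)/(a_l\e)$, so that $\sum\omega_lu_l^p\le1$, and pick $t_l\in\cT\cap[u_l+\gamma,u_l+2\gamma]$. Then
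$$W_p\big((R_l)_*\nu_l,(R_l)_*\xi_l\big)\le t_la_l\e.$$
By Minkowski's inequality $\sum\omega_lt_l^p\le(1+2\gamma)^p$, that is, $\sum\omega_l\ell(t_l)\ge\ell(1+2\gamma)$. Multiply the bounds \eqref{e:frac} and sum over the possible $(t_l)$ and $(\xi_l)$. The fraction of tuples in question is at most
$$(K\,\#\cT)^s\exp\big(-(\ell(1+2\gamma)-\gamma)\Psi_0\,\e^{-n}\big).$$
Consequently $\lr(\cS(C,m))\ge\lambda^{-n}(\ell(1+2\gamma)-\gamma)\Psi_0$. Let $\gamma\to0$ and $\lambda\to1$.
\end{proof}

Theorem~\ref{t:space} follows from Proposition~\ref{p:upper}(i) with $A=X$, and Proposition~\ref{p:lower} with $q=1$ and $C_1=\inte X$.

\section{Proof of Theorem~\ref{t:flat}: non-conservative setting}

The next lemma is a quantitative form of the filtration argument of Shub and Sullivan \cite{SS}. Topological transversality was used for a similar purpose in \cite{PP}. See also \cite{AHK} on the chain recurrent set of generic homeomorphisms.

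\begin{lemma}\label{l:crush}
Let $f$ be a homeomorphism of a compact smooth manifold $Y$ of dimension $N\ge1$, not necessarily connected, and let $\delta>0$. There is a finite set $Z\subset Y$ with the following property. For every neighborhood $V$ of $Z$ there are $a$ and $b$, isotopic to the identity through $\delta$-small homeomorphisms, such that $g=afb$ satisfies
$$\#\{i\in\mathbb Z:g^i(y)\notin V\}\le N\qquad\text{for all }y\in Y.$$
\end{lemma}

\begin{proof}
Take a smooth triangulation with mesh less than $\delta/2$, and let $Z$ be the set of barycenters of all its simplices. In the barycentric subdivision, each point can be written as $y=\sum_{j=0}^Nt_j(y)z_j$, where $z_j$ is the barycenter of a $j$-simplex. The functions $t_j$ are well defined and continuous on $Y$. For $0\le k<N$ put
$$R_k=\frac{t_{k+1}+\dots+t_N}{t_0+\dots+t_k}\in[0,+\infty].$$
The polyhedra $\{R_k=0\}$ and $\{R_k=+\infty\}$ have dimensions $k$ and $N-k-1$, and the second meets $\partial Y$ in dimension at most $N-k-2$. Apply (F4) in $\partial Y$, extend the isotopy over a collar, and then apply (F4) to the remaining intersections, which are compact in $\inte Y$. We get $a_0$, isotopic to the identity through $\delta/2$-small maps, such that $f_1=a_0f$ sends $\{R_k=0\}$ off $\{R_k=+\infty\}$ for every $k$. By compactness there is $c\in\,]0,1[$ such that $R_k(y)\le c$ implies $R_k(f_1(y))\le1/c$.

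For $0<s\le1$, let $\phi_s$ be the homeomorphism which replaces $t_j$ by $s^jt_j/\sum_is^it_i$. It preserves every simplex, $\phi_1=\mathrm{id}$, and $R_k\circ\phi_s\le sR_k$. For $s<c$, the map $g=\phi_sf_1\phi_s$ therefore satisfies
$$R_k(y)\le c/s\quad\Longrightarrow\quad R_k(g(y))\le s/c.$$
So, along any orbit, $R_k$ lies in $]s/c,c/s]$ at most once. The points at which every $R_k$ is $0$ or $+\infty$ are exactly those of $Z$. Hence, for small $s$, each point outside $V$ has some $R_k$ in $]s/c,c/s]$. Take $a=\phi_sa_0$ and $b=\phi_s$.
\end{proof}

To prove Theorem~\ref{t:flat} for $\Homeo(X)$, apply the lemma to some $f\in\U$, with $\delta$ so small that all the maps $g$ lie in $\U$. Put $\Sigma=\M_1(Z)$. By Poincar\'e recurrence the invariant measures of $g$ are carried by $V$, so $\M_g\subset\inte\cN$ if $V$ is small. This inclusion is an open condition on $g$.

\section{Proof of Theorem~\ref{t:flat}: conservative setting}

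The statement is invariant under conjugation by a homeomorphism. By (F1) we may therefore assume, in this section, that $\mu=\Leb$.

Lemma~\ref{l:crush} creates attractors, so we cannot use it directly. We use it to show that the walls of a triangulation generically carry no invariant mass. This is a geometric form of the small boundary property of \cite{LW}. Then, in the spirit of Anosov and Katok \cite{AK}, we conjugate the dynamics so that the visits of an orbit to a simplex are either equidistributed or concentrated near finitely many points.

\subsection{Hypersurfaces carry no invariant mass}

\begin{lemma}\label{l:disc}
In a smooth chart of $\inte X$, let $B$ be the closed unit ball and $D=\{x:|x|\le1/2,\ x_n=0\}$. Let $\delta>0$. If $u\in\Homeo(X)$ is sufficiently small, then $u|_D$ is a uniform limit of restrictions of $\delta$-small elements of $\Homeo_\mu(X)$ supported in $B$.
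\end{lemma}

\begin{proof}
By (F3) we may assume that $u$ is supported in $B$. The parallel translates $D+te_n$ have disjoint images under $u$, so all but countably many of these images are null. After precomposing $u$ with an arbitrarily small diffeomorphism supported in $B$, we may thus assume $\mu(u(D))=0$.

Cut $B$ open along $D$. Explicitly, let $Y=\mathbb S^{n-1}\times[0,1]$, and map it onto $B$ by $((y',y_n),s)\mapsto(\frac{1+s}2y',sy_n)$. This sends $\inte Y$ homeomorphically onto $\inte B\setminus D$, and $\partial Y$ onto $\partial B\cup D$. The restrictions of $\mu$ and $u^{-1}_*\mu$ to $B$ lift to $\mathbb{OU}$-measures on $Y$ of equal mass. The second tends to the first as $u\to\mathrm{id}$, because this holds for test functions supported in $\inte Y$ and the first has no mass on $\partial Y$.

Lemma~\ref{l:OU} gives a small homeomorphism of $Y$ fixing $\partial Y$. It descends to a small homeomorphism $c$ of $B$, fixing $\partial B\cup D$, with $c_*\mu=u^{-1}_*\mu$. Then $uc$ preserves $\mu$ and equals $u$ on $D$.
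\end{proof}

\begin{proposition}\label{p:wall}
Let $W$ be a compact subset of a smooth hypersurface of $\inte X$. For a generic $f\in\Homeo_\mu(X)$, one has $\nu(W)=0$ for every $\nu\in\M_f$.
\end{proposition}

\begin{proof}
Call $g\in\Homeo(X)$ \emph{good} if $\#\{i\in\mathbb Z:g^i(x)\in W\}\le n$ for all $x$. Good maps are dense in $\Homeo(X)$: conjugate the map of Lemma~\ref{l:crush} by a small homeomorphism which moves $Z$ off $W$, and take $V$ small.

For $k\ge1$, and for $I=\{0=i_0<\dots<i_n\}\subset\mathbb Z$, consider the compact sets
$$P_k(f)=\{x\in W:f^k(x)=x\},\qquad K_I(f)=\bigcap_{i\in I}f^{-i}(W).$$
They depend upper semicontinuously on $f\in\Homeo_\mu(X)$. By Fort's theorem \cite{Fo}, they are all lower semicontinuous at a generic $f$. We show that they are then empty, which proves the proposition by Poincar\'e recurrence. Given $x\in W$, we take a small ball $B$ centered at $x$ as in Lemma~\ref{l:disc}, with $D$ a neighborhood of $x$ in the hypersurface.

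Suppose that $x\in W$ has least period $k$. Choose $B$ disjoint from $f^i(B)$ for $0<i<k$, and then a good $g$ very close to $f$. Let $h$ be given by Lemma~\ref{l:disc} for $u=f^{-k}g^k$. On $D$, the map $(fh)^k=f^kh$ is as close to $g^k$ as we wish, and $g^k$ has no fixed point in $W$. So $P_k(fh)\cap D=\emptyset$ for conservative maps $fh$ arbitrarily close to $f$, contrary to lower semicontinuity.

Suppose now that $x\in K_I(f)$. As $x$ is not periodic, we may choose $B$ so that the sets $f^i(B)$, $i\in I$, are disjoint. Take a good $g$ very close to $f$, and let $h_i$ be given by Lemma~\ref{l:disc} for $u=f^{-i}g^i$, with $h_0=\mathrm{id}$. Let $h$ equal $f^ih_if^{-i}$ on $f^i(B)$ for $i\in I$, and the identity elsewhere. Then $hfh^{-1}$ is conservative and close to $f$. On $D$ we have $(hfh^{-1})^i=f^ih_i$ for $i\in I$, and this is as close to $g^i$ as we wish. Since $K_I(g)=\emptyset$, we obtain $K_I(hfh^{-1})\cap D=\emptyset$, again a contradiction.
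\end{proof}

\subsection{The set $\Sigma$}
Choose a nonempty open set $\U_0\subset\U$ and $\delta>0$ such that $h\U_0h^{-1}\subset\U$ for every $2\delta$-small $h\in\Homeo_\mu(X)$.

If $\partial X\ne\emptyset$, take $f_0\in\U_0$ and apply Lemma~\ref{l:crush} to $f_0|_{\partial X}$, with a sufficiently small constant. The resulting maps $a,b$ extend over a collar to small homeomorphisms of $X$, and Lemma~\ref{l:OU} makes these conservative without changing them on $\partial X$. We obtain a finite set $Z_\partial\subset\partial X$ with the following property.
\begin{enumerate}
\item[$(*)$] For each neighborhood $V$ of $Z_\partial$, some element of $\U_0$ has no invariant measure charging $\partial X\setminus V$.
\end{enumerate}
If $\partial X=\emptyset$, put $Z_\partial=\emptyset$.

Take a smooth triangulation $T_0$ with $n$-simplices $C_1,\dots,C_q$ of diameter less than $\delta$. Let $z_j$ be the barycenter of $C_j$, put $Z=Z_\partial\cup\{z_1,\dots,z_q\}$, and define
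$$\Sigma=\Big\{\sum_ja_j\,\mu|_{C_j}+\sum_{z\in Z}b_z\delta_z\;:\;0\le a_j\le1,\ b_z\ge0\Big\}\cap\M_1(X).$$
This compact set satisfies (i) and (ii). To prove (iii) we show the following, where the implied constants depend only on $\diam X$.

\begin{proposition}\label{p:conj}
For every $\eta>0$ there are $f\in\U_0$ and a homeomorphism $h_0$ preserving each $C_j$ such that $W_1((h_0)_*\mu,\mu)=O(\eta)$ and $W_1((h_0)_*\nu,\Sigma)=O(\eta)$ for all $\nu\in\M_f$.
\end{proposition}

Indeed, Lemma~\ref{l:OU} then gives $c$, which tends to the identity as $\eta\to0$, such that $h=c^{-1}h_0$ preserves $\mu$. For small $\eta$, the map $g=hfh^{-1}$ lies in $\U$ and $\M_g=h_*\M_f\subset\inte\cN$. This is an open condition on $g$, so (iii) follows. The next two subsections prove the proposition.

\subsection{Coloring the orbits}
Let $V$ be the open $\eta$-neighborhood of $Z_\partial$. Let $T_r$ be the $r$th barycentric subdivision of $T_0$, and $S_r$ its $(n-1)$-skeleton. Each $S_r\setminus\partial X$ is a countable union of sets to which Proposition~\ref{p:wall} applies. By $(*)$, Subsection~\ref{s:usc} and (F1), there is $f\in\U_0$ such that $\mu$ is ergodic and
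$$\nu(\partial X\setminus V)<\eta,\qquad\nu(S_r\setminus\partial X)=0\qquad\text{for all }\nu\in\M_f\text{ and }r\ge0.$$
From now on $\nu$ is an arbitrary element of $\M_f$, and no choice depends on it. Let $\mathcal A$ be the $f$-invariant algebra of Borel sets whose frontier is null for all such $\nu$. It contains every simplex of $T_r$ disjoint from $\partial X$.

The compact set $S_0\setminus V$ has a neighborhood of $\nu$-measure less than $\eta$. So we can choose sets $C_j'\subset C_j\setminus S_0$, each a union of $n$-simplices of some $T_r$, such that $X_0=X\setminus\bigcup_jC'_j$ satisfies
\begin{equation}\label{e:rest}
\nu(X_0\setminus V)<\eta\qquad\text{and}\qquad\mu(X_0)<\eta.
\end{equation}
Choose $M$ and points $y_{j,1},\dots,y_{j,M}\in C_j\setminus S_0$ such that $\frac1M\sum_a\delta_{y_{j,a}}$ is within $\eta$ of $\mu|_{C_j}/\mu(C_j)$ for $W_1$. Fix an integer $L>qM/\eta$.

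The points of period at most $L$ form a compact set, which is $\mu$-null by ergodicity. Take $F_j\subset C_j'$, a union of $n$-simplices of a further subdivision, which avoids this set and has $\mu(C_j'\setminus F_j)<\eta/q$. For an integer $L'$ put
$$E_j=\big\{x\in F_j:\#\{0\le i<L':f^i(x)\in F_j\}\le\mu(C_j)L'\big\}\in\mathcal A.$$
Since $\mu(F_j)<\mu(C_j)$, the ergodic theorem lets us fix $L'$ with $\mu(F_j\setminus E_j)<\eta/q$ for all $j$. The visits of any forward orbit to $E_j$ are covered by disjoint time intervals of length $L'$, each starting at such a visit. Each interval contains at most $\mu(C_j)L'$ of these visits. Therefore
\begin{equation}\label{e:Ej}
\nu(E_j)\le\mu(C_j)\qquad\text{and}\qquad\mu\Big(X\setminus\bigcup_jE_j\Big)<3\eta.
\end{equation}

We now divide each $E_j$ into $M$ parts which have almost equal mass for all $\nu$ at once, using Krieger's markers \cite{Kr}. Cover $\bigcup F_j$ by small simplices $A_1,\dots,A_s\in\mathcal A$ such that $A_l\cap f^i(A_l)=\emptyset$ for $1\le i\le L$. Define
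$$B_0=\emptyset,\qquad B_l=B_{l-1}\cup\Big(A_l\setminus\bigcup_{|i|\le L}f^i(B_{l-1})\Big),\qquad B=B_s\in\mathcal A.$$
Then $B\cap f^i(B)=\emptyset$ for $1\le i\le L$, so $\nu(B)\le1/L$. Moreover $\bigcup F_j\subset\bigcup_{|i|\le L}f^i(B)$. For $|i|\le L$ put
$$B_{j,i}=B\cap f^{-i}\Big(E_j\setminus\bigcup_{-L\le i'<i}f^{i'}(B)\Big).$$
The sets $f^i(B_{j,i})$ partition $E_j$. For $b\in B_{j,i}$, give the point $f^i(b)$ the color $\#\{i'\le i:b\in B_{j,i'}\}$ modulo $M$. Let $E_{j,1},\dots,E_{j,M}\in\mathcal A$ be the color classes. For fixed $b$ and $j$ the colors are used cyclically. Integrating over $b\in B$ and using the invariance of $\nu$, we get
\begin{equation}\label{e:color}
\big|\nu(E_{j,a})-\nu(E_j)/M\big|\le\nu(B)<\eta/(qM).
\end{equation}

Define a Borel map $\pi\colon X\to X$ by
$$\pi=y_{j,a}\ \text{ on }E_{j,a},\qquad\pi=z_j\ \text{ on }C_j'\setminus E_j,\qquad\pi=\mathrm{id}\ \text{ on }X_0.$$
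By \eqref{e:rest} and \eqref{e:color}, $\pi_*\nu$ is within $O(\eta)$, for $W_1$, of a probability measure of the form
$$\sum_j\frac{\nu(E_j)}{\mu(C_j)}\,\mu|_{C_j}+\sum_{z\in Z}b_z\delta_z,\qquad b_z\ge0.$$
By \eqref{e:Ej} this measure belongs to $\Sigma$, and for $\nu=\mu$ it is within $O(\eta)$ of $\mu$. So $\pi$ satisfies the two estimates of Proposition~\ref{p:conj}.

\subsection{Replacing $\pi$ by a homeomorphism}
Take connected open sets $O_j$, with closure in $C_j\setminus S_0$, containing $C_j'$, $z_j$ and the points $y_{j,a}$. Then $\pi(O_j)\subset O_j$, and $\pi$ is the identity outside $\bigcup O_j$. Call an $n$-simplex of $T_r$ \emph{bad} if it meets the frontier of one of the pieces in the definition of $\pi$. These pieces belong to $\mathcal A$. Hence we can fix $r$ so large that the mesh of $T_r$ is less than $\eta$, the union of the bad simplices has $\nu$-measure less than $\eta$, and the simplices meeting $\partial X$ avoid $\bigcup O_j$.

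By (F5) there is a homeomorphism $v$, supported in $\bigcup O_j$ and preserving each $O_j$, which sends the barycenter $z_\tau$ of each $n$-simplex $\tau$ of $T_r$ to within $\eta$ of $\pi(z_\tau)$. The boundaries of those $\tau$ which avoid $\partial X$ form a compact null set. Let $G$ be an open neighborhood of it with $\nu(G)<\eta$. Let $w$ be a homeomorphism which fixes $S_r$ and is radial in each $\tau$. For $\tau$ disjoint from $\partial X$, we make it contract $\tau\setminus G$ so close to $z_\tau$ that $vw(\tau\setminus G)$ lies within $2\eta$ of $\pi(z_\tau)$.

The map $h_0=vw$ preserves each $C_j$. If $\tau$ meets $\partial X$, then $h_0(\tau)=\tau$ and $\pi$ is the identity on $\tau$. If $\tau$ is not bad, it lies in a single piece, so $\diam\pi(\tau)<\eta$. Thus $d(h_0(x),\pi(x))\le3\eta$ outside $G$ and the bad simplices, and
$$W_1\big((h_0)_*\nu,\pi_*\nu\big)\le3\eta+2\eta\diam X.$$
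This proves Proposition~\ref{p:conj}, and with it Theorem~\ref{t:flat}.

\section{Proofs of Theorems~\ref{t:exact} and~\ref{t:range}}

Let $\Gamma=\kappa\Phi(\mu)$ if $\G=\Homeo_\mu(X)$, and $\Gamma=0$ if $\G=\Homeo(X)$.

\subsection{Periodic orbits with prescribed statistics}

\begin{lemma}\label{l:close}
Let $\U\subset\G$ be open and nonempty. There is a set $\cS=\cS(C,m)$, with the $C_i$ connected and of arbitrarily small diameter, such that $\lr(\cS)>0$, $\lr(\cS)\ge\Gamma$, and the following holds. Given $\nu_1,\dots,\nu_N\in\cS$ and $\eta>0$, some $g\in\U$ has $N$ distinct periodic orbits in $\bigcup C_i$ whose periodic measures are within $\eta$ of $\nu_1,\dots,\nu_N$, respectively.
\end{lemma}

\begin{proof}
Fix $f\in\U$. By (F2) there is $\delta'>0$ such that any finite family of periodic $\delta'$-pseudo-orbits of $f$, made of pairwise distinct interior points, consists of true orbits of some $hf\in\U$. Write $i\to l$ if $d(f(x),y)<\delta'$ for all $x\in C_i$ and $y\in C_l$. Suppose that this graph has arbitrarily long closed walks whose frequencies of visits tend to $m$. For a given $\nu\in\cS$, choose at the visits to $i$ distinct points of $C_i$ which are almost distributed according to $\nu|_{C_i}/m_i$. This yields the required pseudo-orbits. It remains to choose $(C,m)$ with such walks.

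If $\G=\Homeo(X)$, take one periodic $\delta'$-pseudo-orbit of $q$ distinct interior points. Let the $C_i$ be tiny balls around them, and let $m_i=1/q$. Proposition~\ref{p:lower} gives $\lr(\cS)>0$.

If $\G=\Homeo_\mu(X)$, let the $C_i$ be the open $n$-simplices of a smooth triangulation with $\mu$-null $(n-1)$-skeleton, and let $m_i=\mu(C_i)$. Proposition~\ref{p:lower} gives $\lr(\cS)>0$. It also gives $\lr(\cS)\ge\Gamma$, because $\int_{C_i}\rho^\theta\,d\vol\le m_i^\theta\vol(C_i)^{1-\theta}$ by H\"older's inequality. Take the mesh so small that $i\to l$ whenever $f(\overline{C_i})$ meets $\overline{C_l}$.

The graph is strongly connected. Indeed, let $I$ be a nonempty set of vertices closed under successors, and put $A=\bigcup_{i\in I}\overline{C_i}$ and $O=X\setminus\bigcup_{l\notin I}\overline{C_l}$. Then $f(A)\subset O\subset A$. The open set $O\setminus f(A)$ is $\mu$-null, hence empty. So $O$ is open and closed, $O=X$, and $I$ contains every vertex.

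The matrix $\mu(C_i\cap f^{-1}(C_l))$ has row and column sums $m$, so it is a positive combination of cycles of the graph. Repeating these cycles many times, in the right proportions, and joining them by paths of bounded length gives the walks.
\end{proof}

The next lemma makes periodic orbits persistent by inserting a horseshoe, as in \cite{Y,DF}.

\begin{lemma}\label{l:persist}
Let $x\in\inte X$ have least period $k$ for $g\in\G$. Every neighborhood of $x$ contains the support of some $h\in\G$, and disjoint compact sets $K_0,K_1$, such that every $g'$ close to $gh$ has the following properties. The map $(g')^k$ has a fixed point in $K_0$ and realizes every forward itinerary in $\{K_0,K_1\}$. Moreover, $(g')^i(K_0\cup K_1)$ avoids $K_0\cup K_1$ for $0<i<k$.
\end{lemma}

\begin{proof}
Work in a chart centered at $x$. In the conservative case we may assume, by (F1), that $\mu$ is the Lebesgue measure of the chart. Let $G=g^k$, and let $B$ be a small closed ball around $x$, disjoint from $g^i(B)$ for $0<i<k$. Choose $a$ so small that $R=\,]-3a,3a[\,\times\,]-a,a[^{\,n-1}$ and $G^{-1}(R)$ have closures in $\inte B$. Put
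$$K_1=[a/2,a]\times[-a,a]^{n-1},\quad K_0=-K_1,\quad R_1=R\cap\{x_2>0\},\quad R_0=-R_1.$$
Apply (F5) first to balls around the $K_i$, and then, inside $G^{-1}(R_i)$, to balls around the images of their two faces orthogonal to the $x_1$-axis. We get a diffeomorphism $h$ supported in $\inte B$ such that $Gh$ sends $K_i$ into $R_i$, its left face into $\{x_1<-2a\}$ and its right face into $\{x_1>2a\}$.

In the conservative case we correct $h$, keeping these inclusions. By first squeezing $K_i$ towards the $x_1$-axis, arrange that $\mu(Gh(K_i))<\mu(K_i)$. The interior of $Gh(K_i)$ meets $R_i\cap\{|x_1|<2a\}$, a box of measure $4\mu(K_i)$. Expand it by a smooth isotopy $\psi_t$ supported in this box until its measure is $\mu(K_i)$, and replace $h$ by $G^{-1}\psi_tGh$. Once this is done for $i=0,1$, the measures $\mu$ and $h_*^{-1}\mu$ restrict to $\mathbb{OU}$-measures of equal mass on each of $K_0$, $K_1$ and $B\setminus\inte(K_0\cup K_1)$. Precomposing $h$ with the homeomorphisms that (F1) gives on these three sets makes it conservative.

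On $B$ we have $(gh)^k=Gh$, so the inclusions persist for $(g')^k$. The Poincar\'e--Miranda theorem gives a zero of $(g')^k-\mathrm{id}$ in $K_0$. The image under $(g')^k$ of a path joining the two faces in $K_i$ contains such a path in $K_0$ and another in $K_1$. By induction and compactness, every itinerary occurs. The last assertion follows from the choice of $B$.
\end{proof}

\subsection{Estimates from below}
Let $\U$ and $\cS$ be as in Lemma~\ref{l:close}, and let $\e>0$. Apply that lemma to a finite $\e^2$-dense subset of $\cS$, and then Lemma~\ref{l:persist} to each of the orbits obtained, in very small neighborhoods. We get a nonempty open set of maps $g\in\U$ for which every element of $\cS$ is within $2\e^2$ of a periodic measure. For these maps,
\begin{equation}\label{e:below}
\log\Et(g)(\e)\ge H(\cS,\e+2\e^2)\ge(\lr(\cS)-o(1))\,\e^{-n}.
\end{equation}
As $\U$ and $\e$ are arbitrary, for each $k$ the set of those $g$ with $\e^n\log\Et(g)(\e)>\Gamma-1/k$ for some $\e<1/k$ has dense interior. So the upper limit in Theorem~\ref{t:exact} is generically at least $\Gamma$.

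If $\liminf\e^n\varphi(\e)=0$, then \eqref{e:below} and $\lr(\cS)>0$ give the same conclusion for the condition $\log\Et(g)(\e)>k\varphi(\e)$. This proves Theorem~\ref{t:range}(c).

We turn to Theorem~\ref{t:range}(a). By the two lemmas, every $g$ in an open and dense set has an integer $k$ and a compact set $\Lambda\supset g^k(\Lambda)$ with two properties: $\Lambda$ avoids $g^i(\Lambda)$ for $0<i<k$, and $g^k|_\Lambda$ factors onto the one-sided shift on two symbols. Each ergodic measure of the shift lifts to an ergodic measure $\nu$ of $g^k|_\Lambda$, and then $\bar\nu=\frac1k\sum_{i=0}^{k-1}g^i_*\nu$ is ergodic for $g$.

The ergodic measures of the shift are dense in the infinite-dimensional convex set of its invariant measures \cite{DGS}. So for each $N$ there are $N$ cylinders whose vectors of masses, over the ergodic measures, are dense in some open subset of $\mathbb R^N$. The preimages of these cylinders are open and closed in $\bigcup_{i=0}^{k-1}g^i(\Lambda)$, so their indicator functions extend to Lipschitz functions $\psi_1,\dots,\psi_N$ on $X$. The Lipschitz map $\bar\nu\mapsto(k\int\psi_j\,d\bar\nu)_j$ recovers the vector of masses. Hence $\Et(g)(\e)\ge c_N\e^{-N}$ for some $c_N>0$. As $N$ is arbitrary, (a) follows.

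\subsection{Estimates from above}\label{s:above}
Fix $k\ge1$ and a nonempty open set $\U\subset\G$, and let $\Sigma$ be given by Theorem~\ref{t:flat}.

By (ii), $\kappa\Phi\le\Gamma$ on $\Sigma$. Proposition~\ref{p:upper}(ii) gives a neighborhood $\cN$ of $\Sigma$ with $\ur(\cN)<\Gamma+1/k$. By (iii), the set $\{g:\ur(\M_g)<\Gamma+1/k\}$ has interior points in $\U$. As $\U$ and $k$ are arbitrary, $\ur(\M_g)\le\Gamma$ generically. This completes the proof of Theorem~\ref{t:exact}.

By (i), $H(\Sigma,\e/2)=O(\log(1/\e))$. Under the hypothesis of Theorem~\ref{t:range}(b), we can choose $\e<1/k$ with $H(\Sigma,\e/2)<\varphi(\e)/k$. Applying (iii) to the $\e/2$-neighborhood of $\Sigma$, we get $H(\M_g,\e)<\varphi(\e)/k$ on a nonempty open subset of $\U$. Hence $\liminf H(\M_g,\e)/\varphi(\e)=0$ generically. This completes the proof of Theorem~\ref{t:range}.

\section{Proof of Theorem~\ref{t:metric}}

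For every $x$, the distance from $\mathrm e^f_k(x)$ to $\M_f$ tends to zero. Thus $\log\mathcal E_{\Leb}(f)(\e)\le H(\M_f,\e)$, and the upper bounds follow from Subsection~\ref{s:above}.

For the lower bound we share a fixed amount of volume among many trapping regions, as in the shredding construction of Abdenur and Andersson \cite{AA}. Let $\U\subset\Homeo(X)$ be open and nonempty. Choose a nonempty open set $\U_0$ and $\delta>0$ such that $gu\in\U$ whenever $g\in\U_0$ and $u$ is $\delta$-small. Apply Lemma~\ref{l:close} to $\U_0$, with $\diam C_i<\delta$, and put $\beta=\Leb(C_1)$.

Since $\lr(\cS)>0$, there is $c>0$ such that, for every small $\e$, the set $\cS$ contains $N\ge\exp(c\e^{-n})$ measures at mutual distances greater than $4\e$. So some $g\in\U_0$ has periodic orbits $P_1,\dots,P_N\subset\bigcup C_i$, all meeting $C_1$, whose measures $\nu_1,\dots,\nu_N$ are at mutual distances greater than $4\e$.

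Around the points $x$ of these orbits take disjoint smooth closed balls $B_x\subset\bigcup C_i$, with radii less than $\e$ and total measure less than $\beta/2$. By Vitali's theorem, $C_1\setminus\bigcup B_x$ contains disjoint sets $D_1,\dots,D_N$, each a finite union of disjoint smooth closed balls, with $\Leb(D_l)\ge\beta/(4N)$. Pick $x_l\in P_l\cap C_1$. By (F5) there is a homeomorphism $u$, supported in $\bigcup C_i$ and preserving each $C_i$, which sends each $B_x$ so close to $x$, and each $D_l$ so close to $x_l$, that $g'=gu\in\U$ satisfies
$$g'(B_x)\subset\inte B_{g(x)}\qquad\text{and}\qquad g'(D_l)\subset\inte B_{g(x_l)}.$$
These conditions are open in $g'$. They imply $\limsup_kW_p(\mathrm e_k^{g'}(y),\nu_l)\le\e$ for every $y\in D_l$.

Consider any family of at most $N/2$ measures $\zeta_i$. Each of them is within $2\e$ of at most one $\nu_l$, so at least $N/2$ of the $\nu_l$ are farther than $2\e$ from all of them. By Fatou's lemma,
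$$\liminf_{k\to+\infty}\int\min_iW_p(\mathrm e_k^{g'}(y),\zeta_i)\,d\Leb(y)\ge\frac N2\cdot\frac\beta{4N}\cdot\e=\frac{\beta\e}8.$$
Hence, for every small $\e$, the inequality $\mathcal E_{\Leb}(g')(\beta\e/9)>\frac12\exp(c\e^{-n})$ holds on a nonempty open subset of $\U$, with $\beta$ and $c$ independent of $\e$. The Baire argument following \eqref{e:below} now gives item (c) for $\mathcal E_{\Leb}$. This proves Theorem~\ref{t:metric}.

\end{document}
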